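\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\val}{\mathrm{val}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Random clients are nearly optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of a Waiter-Client game with bias $q$, Waiter offers $q+1$ new elements of a finite board $X$ and Client keeps one of them. Waiter wins if Client's final set has a given increasing property. We prove that in every such game with threshold bias at least $\ln|X|$, choosing uniformly at random is optimal for Client up to an absolute constant factor in the bias. This characterizes the order of the threshold bias by a purely probabilistic parameter. We also prove that, in Waiter's favour, the probabilistic intuition is asymptotically exact: if the property has a sharp threshold $p_c$, then Waiter wins with bias $(1-o(1))/p_c$. In particular, the threshold biases for a tight Hamilton cycle and for the square of a Hamilton cycle are $(1+o(1))n/e$ and $(1+o(1))\sqrt{n/e}$. Finally, we disprove Nenadov's conjecture that the order of the threshold bias is the reciprocal of the expectation threshold.
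\end{abstract}

\section{Introduction}

Since the work of Chv\'atal and Erd\H{o}s~\cite{CE}, the study of biased positional games has been guided by the \emph{probabilistic intuition}: to guess who wins under optimal play, let both players play at random and see who is likely to win. This heuristic is often right and sometimes wrong (see~\cite{TTT,HKSS}), and it has mostly been tested one game at a time. Here we study it for the whole class of Waiter-Client games, which were introduced by Beck~\cite{Beck} under the name Picker-Chooser.

Let $X$ be a finite set with $|X|\ge2$ and let $\cF\subseteq 2^X$ be an increasing family with $\emptyset\notin\cF$ and $X\in\cF$. The game $\WC(X,\cF,q)$ is played as follows. While at least $q+1$ elements are free, Waiter offers exactly $q+1$ of them. Client keeps one, and the others go to Waiter. Waiter wins if Client's final set belongs to $\cF$. The \emph{threshold bias} $b(\cF)$ is the least positive integer $q$ for which Client has a winning strategy.

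Let $\mu_p$ be the law of the random set containing each element independently with probability $p$, and define $p_c(\cF)$ by $\mu_{p_c}(\cF)=1/2$. The intuition predicts that $b(\cF)$ is about $1/p_c(\cF)$. Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and \L uczak~\cite{BHKL} confirmed this for the giant component. They also showed that it fails for Hamiltonicity, where the threshold bias has order $n$ rather than $n/\ln n$. The prediction was confirmed as well for fixed subgraphs~\cite{BHL,Nen23} and for minors and colourings~\cite{HKT}.

Recently Nenadov~\cite{Nen26} obtained bounds which hold for all games. The \emph{expectation threshold} $p_E(\cF)$ is the largest $p$ for which there is a family $\cG$ such that every member of $\cF$ contains a member of $\cG$ and $\sum_{U\in\cG}p^{|U|}\le1/2$. Nenadov proved that
\begin{equation}\label{eq:nen}
\frac{1}{128\,p_c(\cF)}\le b(\cF)<\frac1{p_E(\cF)}\,.
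\end{equation}
By the theorem of Park and Pham~\cite{PP}, the two sides differ by a factor $O(\ln|X|)$. Hamiltonicity shows that the left side need not have the correct order. Nenadov conjectured that the right side always does.

We will see that this conjecture is false. What is true is a modified form of the probabilistic intuition, in which only Client plays at random. The \emph{random Client} keeps a uniformly chosen element of every offer. Our main result is the following.

\begin{theorem}\label{th:random}
There is an absolute constant $C$ such that, in every game $\WC(X,\cF,q)$ and against every strategy of Waiter, the random Client loses with probability at most
\[
C\,\frac{b(\cF)+\ln|X|}{q+1}\,.
\]
\end{theorem}

Thus, if Client has a winning strategy with some bias $q\ge\ln|X|$, then with bias $200Cq$ he wins with probability at least $0.99$ without even being told what $\cF$ is. The term $b(\cF)/(q+1)$ is unavoidable, as is seen from the family of sets which meet a fixed set of size $b$. Near-optimality of random play was known for particular games, most notably for Maker in the $H$-game~\cite{BL}. Here one strategy serves for all games.

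Theorem~\ref{th:random} follows from a description of the threshold bias which involves no players. A random sequence $(x_1,\dots,x_m)$ of elements of $X$ has \emph{load at most $p$} if, with probability one,
\[
\sum_{i=1}^m\Pr(x_i=x\mid x_1,\dots,x_{i-1})\le p\qquad\text{for every }x\in X.
\]
Let $\sigma(\cF)$ be the supremum of $\Pr(\{x_1,\dots,x_m\}\in\cF)/p$ over all $m$, all $p>0$ and all random sequences of load at most $p$.

\begin{theorem}\label{th:char}
There is an absolute constant $C$ such that, for every $X$ and $\cF$,
\[
b(\cF)\le\sigma(\cF)\le C\big(b(\cF)+\ln|X|\big).
\]
\end{theorem}

In particular, $b(\cF)=\Theta(\sigma(\cF))$ whenever $b(\cF)\ge\ln|X|$. Independent uniform samples give $\sigma(\cF)=\Omega(1/p_c(\cF))$, but other sequences can do much better. For example, let the vertices of $K_n$, one after another, choose $k$ distinct incident edges at random. This sequence has load at most $2k/(n-k)$. Hence, for fixed $k$, Waiter can force with a linear bias \emph{every} increasing property which the random $k$-out graph has with probability bounded away from zero. Since the $3$-out graph is a.a.s.\ Hamiltonian~\cite{BF}, this explains the linear threshold bias found in~\cite{BHKL}.

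Our next result concerns the original intuition, in which Client's set is compared with $\mu_p$. In one direction it holds for every game, with the correct leading constant.

\begin{theorem}\label{th:sharp}
For every $0<\eps<1$ there is $\delta>0$ such that the following holds for all $X$, $\cF$ and $p$. If $\mu_p(\cF)\ge1-\delta$ and $q+1\le(1-\eps)/p$, then Waiter wins $\WC(X,\cF,q)$.
\end{theorem}

Consequently, if $\cF$ has a sharp threshold and the first moment method locates it, then the threshold bias is determined asymptotically. Here are two examples. For the second, the order of magnitude was found in~\cite{Nen26}.

\begin{corollary}\label{cor:cycles}
\begin{enumerate}[{\bf(i)}]
\item For fixed $r\ge3$, the threshold bias for forcing a tight Hamilton cycle in the complete $r$-uniform hypergraph on $n$ vertices is $(1+o(1))n/e$.
\item For $k=2$ and for fixed $k\ge4$, the threshold bias for forcing the $k$th power of a Hamilton cycle in $K_n$ is $(1+o(1))(n/e)^{1/k}$.
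\end{enumerate}
\end{corollary}

Finally, we show that $\sigma(\cF)$ cannot be replaced by $1/p_E(\cF)$.

\begin{theorem}\label{th:counter}
\begin{enumerate}[{\bf(i)}]
\item There are arbitrarily large boards $X$ and families $\cF$ with $b(\cF)=1$ and $p_E(\cF)=O(\ln\ln|X|/\ln|X|)$.
\item For every $\eps>0$ there are $c>0$, arbitrarily large boards $X$ and families $\cF$ such that $c|X|\le b(\cF)\le\eps/p_E(\cF)$.
\end{enumerate}
\end{theorem}

Either part disproves Nenadov's conjecture. Part (i) shows that the bound $b(\cF)=\Omega(1/(p_E(\cF)\ln|X|))$ is tight up to a factor $\ln\ln|X|$. Part (ii) shows that the failure is not confined to small biases.

We close the introduction with a word on the proofs. An adversarial Client has an advantage over the random one: he never takes a rare element which would be disastrous for him. To prove Theorem~\ref{th:char}, we let Waiter deal with all such elements in advance, by forcing a set which is as useful as a random set. Afterwards he follows the random sequence, and plays a round only when at least half of its possible continuations suit him. The proof of Theorem~\ref{th:sharp} builds on Nenadov's strategy of offering elements of comparable influence. The new ingredients are an entropy estimate, which shows that these influences are almost exactly preserved, and a potential which re-selects the density in every round.

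\section{Preliminaries}

No attempt is made to optimize constants. For a function $\pi$ on $X$ and a set $A\subseteq X$, we write $\pi(A)=\sum_{x\in A}\pi(x)$. In auxiliary games, played on a part of the board, we allow arbitrary increasing families. Decreasing the bias cannot harm Waiter (see~\cite{BHKL}), so he wins $\WC(X,\cF,q)$ if and only if $q+1\le b(\cF)$.

At any moment, and whatever Waiter does, the random Client goes on to claim all of a given set $A$ of free elements with conditional probability at most $(q+1)^{-|A|}$. Moreover, if the random Client wins with positive probability against every strategy, then Client has a winning strategy. This gives Beck's version of the Erd\H{o}s--Selfridge criterion.

\begin{theorem}[\cite{TTT}]\label{th:beck}
If every member of $\cF$ contains a member of $\cG$ and $\sum_{A\in\cG}(q+1)^{-|A|}<1$, then Client wins $\WC(X,\cF,q)$.
\end{theorem}

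A random set $A$ is \emph{$p$-spread} if $\Pr(U\subseteq A)\le p^{|U|}$ for every set $U$. By the union bound, if there is a $p$-spread random member of $\cF$, then $p_E(\cF)\le p$.

We use the inequalities of Chernoff and Hoeffding in the following forms. Let $Z_i$ be independent indicators and let $Z=\sum Z_i$. Then $\Pr(Z\le\E Z/2)\le e^{-\E Z/8}$ and $\Pr(Z\ge z)\le(e\,\E Z/z)^z$. Also, $\sum a_iZ_i$ exceeds its mean by $z$ with probability at most $\exp(-2z^2/\sum a_i^2)$.

We also need two standard facts about relative entropy (see~\cite{CT}). Pinsker's inequality states that $|\nu(\cE)-\mu(\cE)|\le\sqrt{D(\nu\|\mu)/2}$ for every event $\cE$. If $\mu$ is a product measure and $S_1,\dots,S_k$ are disjoint sets of coordinates, then the marginals satisfy $\sum_iD(\nu_{S_i}\|\mu_{S_i})\le D(\nu\|\mu)$.

Theorem~\ref{th:sharp} and Corollary~\ref{cor:cycles} are proved in Section~\ref{sec:set}, Theorems~\ref{th:random} and~\ref{th:char} in Section~\ref{sec:client}, and Theorem~\ref{th:counter} in Section~\ref{sec:exp}. Section~\ref{sec:open} contains open problems.

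\section{Waiter and the random set}\label{sec:set}

Waiter will keep track of the probability that he loses if the remaining elements are given to Client at random. We first analyse a single round.

Let $\cD$ be a decreasing family of subsets of a finite set $R$, let $0<p\le1/2$, and let $W\subseteq R$ have law $\mu_p$. For $S\subseteq R$ and $x\in R\setminus S$, put
\[
g(S)=\Pr(W\setminus S\in\cD),\qquad
I_x(S)=\Pr\big(W\setminus(S\cup\{x\})\in\cD,\ (W\setminus S)\cup\{x\}\notin\cD\big).
\]
Write $g=g(\emptyset)$, and let $I_x=I_x(\emptyset)$ be the \emph{influence} of $x$. It is immediate that
\begin{align}
\Pr\big((W\setminus S)\cup\{x\}\in\cD\big)&=g(S\cup\{x\})-I_x(S),\label{eq:gain}\\
g(S\cup\{x\})-g(S)&=pI_x(S).\label{eq:loss}
\end{align}
We will also use the Margulis--Russo formula $dg/dp=-\sum_xI_x$.

The following lemma says that discarding a random set hardly changes an influence. The argument is similar to the entropy proof of Chang's inequality~\cite{IMR}.

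\begin{lemma}\label{lem:stable}
Suppose that $I_x>0$. Let $L\subseteq R\setminus\{x\}$ be non-empty, and let $S$ be a uniformly random $j$-element subset of $L$, where $0\le j\le\min\{|L|,1/p\}$. Then
\[
\E\left|\frac{I_x(S)}{I_x}-1\right|\le4\sqrt{\frac{j\ln(1/I_x)}{|L|}}\,.
\]
\end{lemma}

\begin{proof}
Assume that $j\ge1$. Let $\cE$ be the event in the definition of $I_x$ and let $\nu$ be the law of $W$ given $\cE$. Then $D(\nu\|\mu_p)=\ln(1/I_x)$. Choose $\lfloor|L|/j\rfloor\ge|L|/(2j)$ disjoint $j$-element subsets of $L$ uniformly at random. Each is distributed as $S$, so the expected relative entropy of the marginal on $S$ is at most $2j\ln(1/I_x)/|L|$. The inequalities of Pinsker and Jensen give
\[
\E\big|\Pr(W\cap S=\emptyset\mid\cE)-(1-p)^j\big|\le\sqrt{j\ln(1/I_x)/|L|}\,.
\]
By Bayes' formula, $I_x(S)=\Pr(\cE\mid W\cap S=\emptyset)=I_x\Pr(W\cap S=\emptyset\mid\cE)(1-p)^{-j}$. Since $(1-p)^j\ge1/4$, the lemma follows.
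\end{proof}

Given $0<\eps<1$, put $\eta=\eps/8$ and $\Lambda=160\eta^{-5}$. We next show that a large total influence provides Waiter with a good offer.

\begin{lemma}\label{lem:offer}
Let $t\ge2$ be an integer with $pt\le1-\eps$. Suppose that $g>0$ and $\sum_xI_x\ge\Lambda t\,g\ln(e/g)$. Then there is a set $T\subseteq R$ of size $t$ such that
\[
\Pr\big((W\setminus T)\cup\{x\}\in\cD\big)\le g\qquad\text{for every }x\in T.
\]
\end{lemma}

\begin{proof}
Since $g\ge(1-p)I_x$, all influences are at most $2g$. For $j\ge1$, let
\[
a_j=2g(1+\eta)^{-j},\qquad L_j=\{x:a_j<I_x\le(1+\eta)a_j\},\qquad \ell_j=\ln(e/g)+j\eta.
\]
Note that $\ell_j\ge\max\{1,\ln(1/a_j)\}$. If $|L_j|<32\eta^{-4}t\ell_j$ held for every $j$, then we would have
\[
\sum_xI_x<64\eta^{-4}tg\sum_{j\ge1}(1+\eta)^{1-j}\ell_j
=64\eta^{-4}tg\,\frac{1+\eta}{\eta}\big(\ln(e/g)+1+\eta\big)\le\Lambda tg\ln(e/g).
\]
Hence $|L_j|\ge32\eta^{-4}t\ell_j$ for some $j$. Write $L=L_j$ and $a=a_j$.

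Let $s=t+\lfloor4\eta t\rfloor$. Then $s\le3t/2$ and $ps\le(1-8\eta)(1+4\eta)\le1-4\eta$. Since $|L|-1\ge24\eta^{-4}t\ell_j$, Lemma~\ref{lem:stable} shows that
\begin{equation}\label{eq:stable}
\E\,|I_x(S)/I_x-1|\le\eta^2
\end{equation}
whenever $x\in L$ and $S$ is a uniformly random subset of $L\setminus\{x\}$ of a given size less than $s$.

Let $y_1,\dots,y_s$ be a uniformly random sequence of distinct elements of $L$ and let $Y=\{y_1,\dots,y_s\}$. By~\eqref{eq:stable} and Markov's inequality, with probability at least $7/8$ the ratios $I_{y_i}(\{y_1,\dots,y_{i-1}\})/I_{y_i}$ add up to at most $(1+\eta)s$. In that case~\eqref{eq:loss} gives
\begin{equation}\label{eq:totalloss}
g(Y)-g\le ps(1+\eta)^2a\le(1-4\eta)(1+\eta)^2a\le(1-\eta)a.
\end{equation}
Call $x\in Y$ \emph{weak} if $I_x(Y\setminus\{x\})<(1-\eta)I_x$. By~\eqref{eq:stable}, the expected number of weak elements is at most $\eta s\le3\eta t/2$. So with probability at least $5/8$ there are at most $\lfloor4\eta t\rfloor$ of them.

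Fix an outcome in which both events occur, and let $T\subseteq Y$ consist of $t$ elements which are not weak. For $x\in T$, using that $\cD$ is decreasing, and then~\eqref{eq:gain} and~\eqref{eq:totalloss}, we get
\[
\Pr\big((W\setminus T)\cup\{x\}\in\cD\big)\le\Pr\big((W\setminus Y)\cup\{x\}\in\cD\big)=g(Y)-I_x(Y\setminus\{x\})\le g.\qedhere
\]
\end{proof}

The total influence need not be large at the given density $p$. However, Waiter is free to use a smaller density, and a suitable one always exists.

\begin{theorem}\label{th:quant}
Let $\cF\subseteq2^X$ be increasing, let $q\ge1$ and let $t=q+1$. If $0<pt\le1-\eps$ and
\[
1-\mu_p(\cF)<\exp\big(1-e^{\Lambda pt}\big),
\]
then Waiter wins $\WC(X,\cF,q)$.
\end{theorem}

\begin{proof}
At any point of the game, let $A$ be Client's set, let $R$ be the set of free elements, let $\cD=\{W\subseteq R:A\cup W\notin\cF\}$, and put $g_r=\mu_r(\cD)$. Call the position \emph{safe} if $g_r<\exp(1-e^{\Lambda rt})$ for some $0<r\le p$. The initial position is safe. It suffices to show that, in a safe position with $A\notin\cF$, Waiter has an offer after which the position is safe whatever Client does.

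Since $A\notin\cF$, we have $g_0=1$ and $g_r>0$ for $0\le r\le p$. The function
\[
u(r)=\ln\ln(e/g_r)-\Lambda rt
\]
is therefore smooth on $[0,p]$. It satisfies $u(0)=0$, and safety means that $u$ is positive somewhere. Take a point where $u$ is positive, and apply the mean value theorem between it and the last zero of $u$ before it. We obtain $r\in(0,p)$ with $u(r)>0$ and $u'(r)>0$.

By the Margulis--Russo formula, the inequality $u'(r)>0$ says that the total influence at density $r$ exceeds $\Lambda tg_r\ln(e/g_r)$. Waiter offers the set $T$ given by Lemma~\ref{lem:offer} at density $r$. Then $g_r$ does not increase, and so the new position is safe.
\end{proof}

Theorem~\ref{th:sharp} follows with $\delta=\exp(-e^\Lambda)$. In the next section we need a different consequence, which is a form of the lower bound in~\eqref{eq:nen}.

\begin{corollary}\label{cor:linear}
There is an absolute constant $0<c_0<1/4$ such that, for every increasing family $\cF$ and every $p>0$, Waiter wins $\WC(X,\cF,q)$ whenever $2\le q+1\le c_0\mu_p(\cF)/p$.
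\end{corollary}

\begin{proof}
Take $\eps=1/2$ and $c_0=1/(4\Lambda)$. Then $z=\Lambda p(q+1)\le\mu_p(\cF)/4$, and hence $1-\exp(1-e^z)\le e^z-1\le2z<\mu_p(\cF)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Put $k=1$ in case (i). For every fixed $\eps>0$, the random graph or hypergraph with edge probability $(1+\eps)(e/n)^{1/k}$ a.a.s.\ contains the required structure. This is due to Narayanan and Schacht~\cite{NS} for tight cycles, to Zhukovskii~\cite{Zhu} for $k=2$, and to Makai, Pasch, Petrova and Schiller~\cite{MPPS} for $k\ge4$. The lower bounds thus follow from Theorem~\ref{th:sharp}. There are at most $n!$ copies of the structure, each with $kn$ edges. By Theorem~\ref{th:beck}, Client wins once $(q+1)^k>(n!)^{1/n}=(1+o(1))n/e$.
\end{proof}

\section{The random Client}\label{sec:client}

Fix a strategy of Waiter in $\WC(X,\cF,q)$; we may assume that it is deterministic. Every element is offered at most once, so the choices of the random Client form a sequence of load at most $1/(q+1)$. Hence Waiter beats the random Client with probability at most $\sigma(\cF)/(q+1)$. This shows that Theorem~\ref{th:char} implies Theorem~\ref{th:random}. Applied to a winning strategy with $q+1=b(\cF)$, it also gives $b(\cF)\le\sigma(\cF)$. (If $b(\cF)=1$, use a deterministic list of $X$.)

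It remains to turn a random sequence into a strategy against an arbitrary Client. Suppose that Client already owns a sparse random set $W$, and let Waiter walk down the tree of histories of the sequence. If a proportion $\varphi\le1/2$ of the continuations is favourable, then $W$ contains one of them with probability at least $\varphi$. If $\varphi>1/2$, then Waiter can make an offer consisting only of favourable continuations. In both cases he does as well as the random sequence. Finally, he obtains a substitute for $W$ from Corollary~\ref{cor:linear}.

\begin{proof}[Proof of Theorem~\ref{th:char}]
Let $(x_1,\dots,x_m)$ have load at most $p$ and let $\alpha=\Pr(\{x_1,\dots,x_m\}\in\cF)$. Summing the load over $X$ shows that $m\le p|X|$. Put $c=c_0/68$ and $t=\lfloor c\alpha/p\rfloor$. We may assume that
\begin{equation}\label{eq:assume}
\alpha/p\ge1024\ln|X|\qquad\text{and}\qquad t\ge2,
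\end{equation}
since otherwise $\alpha/p=O(\ln|X|)$. We will show that Waiter wins with offers of size $t$. This gives $\alpha/p\le2b(\cF)/c$, as required. Note that $t\le1/(256p)$.

A \emph{history} is an initial segment of the sequence which has positive probability. For a history $v$ of length less than $m$, let $\pi_v$ be the conditional law of the next element. Let $\lambda_v=\sum_u\pi_u$, where $u$ ranges over the proper initial segments of $v$. For $x\in X$, define the interval
\[
J_v(x)=\big(\lambda_v(x),\ \lambda_v(x)+\pi_v(x)\big]\subseteq(0,p].
\]
If a history $w$ properly extends $v$, then $J_w(x)$ lies to the right of $J_v(x)$.

Independently for every $x\in X$, take a Poisson process of \emph{red} points of intensity $2$ on $(0,p]$, and an independent Poisson process of \emph{blue} points of intensity $1/(16p)$ on $(0,2p]$. Put
\begin{align*}
W&=\{x: x\text{ has a red point}\},\\
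Y&=W\cup\{x:x\text{ has a blue point in }(p,2p]\},\\
T_v&=\{x:\text{the rightmost blue point of $x$ exists and lies in }J_v(x)\}.
\end{align*}
We define \emph{good} histories by backward induction. A history of length $m$ is good if its set of entries is in $\cF$. For a shorter history $v$, let $G_v$ be the set of all $x$ for which $vx$ is a good history. Then $v$ is good if at least one of the following holds:
\begin{description}
\item[(a)] some $x\in G_v$ has a red point in $J_v(x)$;
\item[(b)] $|G_v\cap T_v|\ge t$.
\end{description}

We first estimate the probability that the empty history is good. Let $\xi=2e^{-1/(1024p)}$. We claim that every history $v$ of length less than $m$ satisfies
\begin{equation}\label{eq:recursion}
\Pr(v\text{ is good})\ge\sum_x\pi_v(x)\Pr(vx\text{ is good})-\xi.
\end{equation}
For every $x$, expose its red and blue points to the right of $\lambda_v(x)+\pi_v(x)$. These points determine $G_v$, and they are independent of the points in the intervals $J_v(x)$. Let $\varphi=\pi_v(G_v)$, so that the sum in~\eqref{eq:recursion} equals $\E\varphi$.

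Let $B$ be the set of elements with an exposed blue point. Each $x$ lies in $B$ independently with probability at most $1/8$, and $\sum_x\pi_v(x)^2\le p$. By Hoeffding's inequality,
\[
\Pr\big(\pi_v(B)>1/4\big)\le e^{-1/(32p)}\le\xi/2.
\]
Now condition on the exposed points, and assume that $\pi_v(B)\le1/4$. If $\varphi\le1/2$, then (a) holds with probability $1-e^{-2\varphi}\ge\varphi$. If $\varphi>1/2$, then $\pi_v(G_v\setminus B)\ge1/4$. Each $x\in G_v\setminus B$ belongs to $T_v$ independently with probability
\[
1-e^{-\pi_v(x)/(16p)}\ge\pi_v(x)/(32p).
\]
Thus $|G_v\cap T_v|$ has mean at least $1/(128p)\ge2t$. By Chernoff's inequality, (b) holds with probability at least $1-\xi/2\ge\varphi-\xi/2$. Averaging over the exposed points proves~\eqref{eq:recursion}.

By~\eqref{eq:assume}, we have $\xi\le2/|X|$, and so $m\xi\le2p\le\alpha/2$. Iterating~\eqref{eq:recursion}, we conclude that the empty history is good with probability at least $\alpha/2$.

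Next, let $\cE_Y$ be the family of sets $A\subseteq Y$ with the following property: by making offers of size $t$ inside $X\setminus Y$, Waiter can force Client to claim a set $A'$ such that $A\cup A'\in\cF$. This family is increasing and depends only on $Y$.

We claim that $W\in\cE_Y$ whenever the empty history is good. Waiter starts at the empty history and moves through good histories, all of whose entries lie in $W$ or have been claimed by Client. Suppose that he is at $v$. If there is an element $x\in G_v\cap W$, he moves to $vx$ without playing. Otherwise (a) fails, so (b) holds. The elements of $G_v\cap T_v$ are not in $W$ and have no blue point in $(p,2p]$, so they lie outside $Y$. They are still free, because $T_u\cap T_v=\emptyset$ for every proper initial segment $u$ of $v$. Waiter offers $t$ of them, and moves to $vx$ when Client takes $x$. He ends at a good history of length $m$, which proves the claim.

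Given $Y$, the set $W$ has law $\mu_r$ on $Y$, where
\[
r=\frac{\Pr(x\in W)}{\Pr(x\in Y)}\le\frac{2p}{1-e^{-1/16}}\le34p.
\]
Since $\Pr(W\in\cE_Y)\ge\alpha/2$, we can fix a set $Y$ for which $\mu_r(\cE_Y)\ge\alpha/2$. Waiter now plays in two stages.

\medskip
\noindent\textbf{Stage I:} Offering only elements of $Y$, he forces Client to claim a set $A\in\cE_Y$.

\medskip
\noindent\textbf{Stage II:} Offering only elements of $X\setminus Y$, he forces Client to extend $A$ to a member of $\cF$.

\medskip
Stage I is possible by Corollary~\ref{cor:linear}, since $t\le c_0\alpha/(68p)\le c_0\mu_r(\cE_Y)/r$. Stage II is possible by the definition of $\cE_Y$.
\end{proof}

\section{The expectation threshold}\label{sec:exp}

Both parts of Theorem~\ref{th:counter} rest on one idea. Waiter must first force a small set, and this set determines what else he needs. By the time he has forced it, he has used up a noticeable portion of the board, and one of his remaining tasks has been damaged. In Part (i) the remaining tasks are to meet boxes of size about $\ln|X|/\ln\ln|X|$. Boxes of this size play a similar role in the spread intersecting families of Lovett, Solomon and Zhang~\cite{LSZ}.

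\begin{proof}[Proof of Theorem~\ref{th:counter}(i)]
Let $k$ be a large even integer and put
\[
N=2k^{12k},\qquad r=Nk^{-5}/2,\qquad s=4\lceil\log_2N\rceil,\qquad M=k^s.
\]
Then $k=\Theta(\ln N/\ln\ln N)$. Let $|X|=N$. Independently for $1\le i\le M$, choose a uniformly random $s$-element set $S_i\subseteq X$ and a uniformly random partition $P_i$ of $X$ into \emph{boxes} of size $k$. We claim that the following hold with probability $1-o(1)$.
\begin{description}
\item[(a)] Every set $V$ is contained in $S_i$ for at most $(2/k)^{|V|}M$ indices $i$.
\item[(b)] For every set $Y$ of size $2r$, at most $N$ indices $i$ satisfy $|S_i\cap Y|\ge s/4$.
\item[(c)] For every set $D$ of size $r$, there are at most $N$ indices $i$ for which no box of $P_i$ is contained in $D$.
\end{description}

For (a), let $|V|=j$ with $1\le j\le s$, and put $z=(2/k)^jM\ge2^s$. The expected number of indices is at most $M(s/N)^j$. So (a) fails for $V$ with probability at most $(e(sk/2N)^j)^z\le N^{-jz/2}$, and we sum over $V$.

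For (b), a given index is counted with probability at most $2^sk^{-5s/4}\le1/M$. Hence (b) fails with probability at most $2^N(e/N)^N$.

For (c), expose $r/(2k)$ boxes of $P_i$ in turn, each time the box of an element of $D$ which is not yet covered. At least $r/2$ elements of $D$ stay uncovered, so each of these boxes lies in $D$ with conditional probability at least $(r/2N)^k=(4k^5)^{-k}$. Thus none of them does with probability at most $\exp(-(4k^5)^{-k}r/(2k))\le e^{-\sqrt N}$. Hence (c) fails with probability at most $2^NM^Ne^{-N\sqrt N}=o(1)$.

Fix a choice satisfying (a), (b) and (c). Let $\cF$ consist of the sets which, for some $i$, contain $S_i$ and meet every box of $P_i$. Choose $i$ uniformly, and let $A$ be the union of $S_i$ and one uniformly random element of each box of $P_i$. By (a),
\[
\Pr(U\subseteq A)\le\sum_{V\subseteq U}(2/k)^{|V|}k^{-|U\setminus V|}=(3/k)^{|U|}.
\]
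Therefore $p_E(\cF)\le3/k$.

Now let the random Client play with $q=1$. An index $i$ becomes \emph{active} as soon as at least $s/4$ elements of $S_i$ have been offered, provided that this happens within the first $r$ rounds. Otherwise, it becomes active at the end of round $r$ if no box of $P_i$ belongs entirely to Waiter at that time. Waiter can win only through an index which becomes active, and by (b) and (c) at most $2N$ indices do. When $i$ becomes active, at least $s/2$ elements of $S_i$ are free. Client then claims all of them with conditional probability at most $2^{-s/2}\le N^{-2}$. So he loses with probability at most $2/N<1$, and $b(\cF)=1$.
\end{proof}

For Part (ii) we iterate such a construction, gaining a little each time. The induction requires a more flexible notion of a random sequence.

Let $c:X\to[0,\infty)$ be a function, called the \emph{capacity}. A \emph{$c$-process} runs for a bounded number of steps. In each step it selects a function $\pi:X\to[0,1]$ with $\pi(X)\le1$, which may depend on the past and on auxiliary randomness. It then outputs each $x$ with probability $\pi(x)$, and nothing with probability $1-\pi(X)$. The sum of the selected functions must be at most $c$. In particular, the expected number of outputs in a set $Z$ is at most $c(Z)$.

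Let $\val(\cF,c)$ be the supremum, over all $c$-processes, of the probability that the set of outputs is in $\cF$. The image of a process under a map $f:X'\to X$ is again a process. Hence
\begin{equation}\label{eq:project}
\val\big(\{A\subseteq X':f(A)\in\cF\},c'\big)\le\val(\cF,c),\qquad\text{where }c(x)=c'(f^{-1}(x)).
\end{equation}
The next lemma shows that tasks on disjoint boards cannot help each other.

\begin{lemma}\label{lem:product}
Let $X_1,\dots,X_m$ be disjoint subsets of $X$ and let $\cF_j\subseteq2^{X_j}$ be increasing. The probability that the outputs of a $c$-process meet every $X_j$ in a member of $\cF_j$ is at most $\prod_j\val(\cF_j,c|_{X_j})$.
\end{lemma}

\begin{proof}
We use induction on the number of steps, the case of no steps being trivial. Condition on the first selected function $\pi$. Let $c_j$ be the restriction of $c-\pi$ to $X_j$ and put $w_j=\val(\cF_j,c_j)$. For $x\in X_j$, let $\cF_j^x=\{A\subseteq X_j:A\cup\{x\}\in\cF_j\}\supseteq\cF_j$, and put
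\[
\Delta_j=\sum_{x\in X_j}\pi(x)\big(\val(\cF_j^x,c_j)-w_j\big)\ge0.
\]
A process on $X_j$ may begin with the restriction of $\pi$, so $w_j+\Delta_j\le\val(\cF_j,c|_{X_j})$. The first output lies in at most one of the sets $X_j$. By induction, the probability in question is at most
\[
\prod_jw_j+\sum_j\Delta_j\prod_{i\ne j}w_i\le\prod_j(w_j+\Delta_j).\qedhere
\]
\end{proof}

Fix $K\ge1$. Call $(X,\cF,p)$ an \emph{$(a,\gamma)$-system} if $n=p|X|$ is a positive integer and the following hold.
\begin{description}
\item[(S1)] There is a $\gamma p$-spread random member of $\cF$ which always has $n$ elements.
\item[(S2)] $\val(\cF,c)\le3/4$ whenever $c(X)\le an$ and $c(x)\le Kp$ for every $x$.
\end{description}
A one-element board with $\cF=\{X\}$ and $p=1$ is a $(3/4,1)$-system.

\begin{lemma}\label{lem:step}
Let $\tau\ge1$ and $\delta=1/(16K\tau)$. If there is an $(a,\gamma)$-system, then there is an $(a+\delta/2,\ \gamma/(1-e^{-\tau}))$-system.
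\end{lemma}

\begin{proof}
Let $(X,\cF,p)$ be the given system and let $n=p|X|$. Choose $m$ sufficiently large, and then $M$ sufficiently large in terms of $m$. Put $N=mn$ and $L=\lceil N^2/(4\tau)\rceil$. Let $\Omega$ be a set of $Mm|X|$ \emph{positions}. Let $H$ be the set of all maps $h:\Omega\to[m]\times X$ whose fibres all have size $M$, and identify $H$ with a cyclic group in any way. Define
\[
X'=\Omega\times[L]\times H,\qquad p'=\frac{p}{ML|H|},
\]
so that $p'|X'|=N$. The three coordinates of $x\in X'$ are its \emph{position}, its \emph{colour} and its \emph{code} $z(x)$. The colour and the code together form its \emph{label}.

Each $h\in H$ splits $X'$ into $m$ \emph{blocks}, the $j$th consisting of the elements whose position is mapped into $\{j\}\times X$. Through $h$, each block is mapped onto $X$. We say that $A\subseteq X'$ \emph{satisfies} $h$ if, for every block, the image of the part of $A$ in that block belongs to $\cF$. A \emph{key} is a pair of distinct elements of the same colour. Let $\cF'$ consist of the sets $A$ which contain a key $\{x,y\}$ such that $A$ satisfies $z(x)+z(y)$.

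\medskip
\noindent\textbf{Property (S1).} Take independent copies $A_1,\dots,A_m$ of the given random member of $\cF$. Call the $N$ pairs $(j,x)$ with $x\in A_j$ \emph{slots}, and give the slots independent uniform labels. If all the colours are distinct, the experiment fails. This has probability at most $\exp(-N(N-1)/(2L))\le e^{-\tau}$. Otherwise, choose a uniformly random pair of slots of equal colour, and let $h$ be the sum of their codes. Give each slot a position chosen independently and uniformly from its fibre under $h$. The slots now form an $N$-element set $A'\in\cF'$.

Let $U\subseteq X'$ have $u\ge1$ elements and fix $h_0\in H$. For $h=h_0$ and $U\subseteq A'$ to hold, three things must happen. First, $h_0$ must map the positions of the elements of $U$ to $u$ distinct slots, which has probability at most $(\gamma p)^u$. Second, these slots must receive the labels of $U$, which has probability $(L|H|)^{-u}$. Third, we must have $h=h_0$ and the slots must receive the right positions, which has conditional probability $\rho(h_0)M^{-u}$, say.

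The rule for choosing $h$ is symmetric in the slots. So $\rho(h_0)$ is the probability that this rule produces $h_0$ from the $u$ labels of $U$ and $N-u$ independent uniform labels, regardless of which slots are involved. In particular, $\sum_{h_0}\rho(h_0)\le1$. Hence the experiment succeeds with $U\subseteq A'$ with probability at most $(\gamma p')^u$. Conditioned on success, $A'$ is $\gamma p'/(1-e^{-\tau})$-spread.

\medskip
\noindent\textbf{Property (S2).} Consider a $c$-process on $X'$, where $c\le Kp'$ everywhere and $c(X')\le(a+\delta/2)N$. The total capacity is at most $KN$, and each colour has capacity at most $KN/L$. Let $\theta$ be the first step after which capacity at least $\delta N$ has been used in total, or the last step if there is no such step.

The expected number of outputs up to step $\theta$ is at most $\delta N+1\le2\delta N$. Each of them is followed, in expectation, by at most $KN/L$ outputs of its colour. Hence a key is output by step $\theta$ with probability at most $2\delta KN^2/L\le1/2$. Moreover, by Markov's inequality, there are more than $16KN$ outputs in total with probability at most $1/16$.

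Consider a moment at which there have been at most $16KN$ outputs and capacity at least $\delta N$ has been used. Given $h\in H$, call a block \emph{bad} if it contains no output so far and its remaining capacity is at most $an$. Let $B(h)$ be the number of bad blocks. We claim that, for a uniformly random $h\in H$,
\begin{equation}\label{eq:bad}
\E\,(3/4)^{B(h)-1}\le\frac1{32K^2\tau}\,.
\end{equation}
Indeed, the remaining capacity of a block is a sum over $M|X|$ positions sampled without replacement, each contributing at most $Kp/M$. Its mean is at most $(a-\delta/2)n$ and its variance is at most $K^2pn/M$. So, for fixed $m$, the probability that some block has remaining capacity above $an$ tends to $0$ as $M\to\infty$.

Furthermore, the outputs occupy at most $16Knm$ positions. As $M\to\infty$, the law of the blocks of these positions tends to that of independent uniform choices from $[m]$. For such choices, the number of empty blocks has mean at least $4^{-16Kn}m$ and variance at most its mean. It therefore tends to infinity in probability as $m\to\infty$. All these estimates are uniform in the state of the process, so~\eqref{eq:bad} holds for suitable $m$ and $M$.

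Suppose that the process succeeds, that no key is output by step $\theta$, and that there are at most $16KN$ outputs. Then some step $i$ outputs an element $x$, some $y$ of the same colour is output after step $i'=\max\{i,\theta\}$, and the final set satisfies $h=z(x)+z(y)$.

Fix $i$ and condition on the process up to step $i'$. We need only consider histories in which step $i$ has an output $x$ and~\eqref{eq:bad} applies after step $i'$. For a given $y$, apply Lemma~\ref{lem:product} to the set $\{y\}$ and to the bad blocks of $h=z(x)+z(y)$ which do not contain $y$. By~\eqref{eq:project} and (S2), each of these blocks has value at most $3/4$. So the conditional probability that $y$ is output later and $h$ is eventually satisfied is at most $Kp'(3/4)^{B(h)-1}$.

As $y$ ranges over the $|X'|/L$ elements of the colour of $x$, the sum $z(x)+z(y)$ takes every value equally often. By~\eqref{eq:bad}, the sum of these probabilities over $y$ is at most $(KN/L)/(32K^2\tau)$. We now sum over $i$, using that the expected number of outputs is at most $KN$ and that $N^2/L\le4\tau$. The result is at most $1/8$. Altogether,
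\[
\val(\cF',c)\le\tfrac12+\tfrac1{16}+\tfrac18<\tfrac34.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}(ii)]
Let $K=\max\{1,2/\eps\}$, and choose $d\ge2$ so large that $d/(32K\ln(2d))\ge K$. Apply Lemma~\ref{lem:step} $d$ times with $\tau=\ln(2d)$, starting from the one-element system. Since $(1-1/(2d))^{-d}\le2$, we obtain a $(K,2)$-system $(X_0,\cF_0,p_0)$.

For any $k\ge1$, let $X=X_0\times[k]$, let $\cF$ consist of the sets whose projection lies in $\cF_0$, and let $p=p_0/k$. Then $(X,\cF,p)$ is also a $(K,2)$-system. For (S1), choose a uniformly random copy of each element, and for (S2), use~\eqref{eq:project}. In particular, $p_E(\cF)\le2p$.

If Waiter won with offers of size $t\ge1/(Kp)$, then the choices of the random Client would form a process of capacity $Kp$ which always succeeds. This contradicts (S2), and so $b(\cF)<1/(Kp)\le\eps/p_E(\cF)$. On the other hand, Waiter wins by offering the sets $\{x\}\times[k]$ one at a time. Hence $b(\cF)\ge k=|X|/|X_0|$.
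\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{The constant factor.} In contrast to Theorem~\ref{th:sharp}, Theorem~\ref{th:char} has no asymptotically exact version. Take $m$ disjoint boxes of size $10k$ and mark half of the elements of each. Let $\cF$ consist of the sets which meet every box and contain at least $m/3$ marked elements. By offering whole boxes, Waiter beats the random Client with probability $1-o(1)$ as $m\to\infty$. Thus $\sigma(\cF)\ge(10-o(1))k$.

Nevertheless, Client wins when the offers have size $9k$. From an offer inside one box he takes an unmarked element. Call the other offers \emph{mixed}. If a mixed offer leaves fewer than $9k$ free elements in a box which he has not met, he can avoid that box for good. Otherwise he takes, if possible, an element of a box which he has already met. Unless he avoids a box, at most $m/9$ boxes are first met in a mixed round, and every other box contributes at most $k$ elements to mixed offers. So there are at most $(10km/9+km)/(9k)<m/3$ mixed rounds.

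It would be interesting to find the best constant in Theorem~\ref{th:char} when $b(\cF)$ is much larger than $\ln|X|$.

\bigskip
\noindent\textbf{Small biases.} The term $\ln|X|$ is used only to absorb the error $\xi$ in~\eqref{eq:recursion}. We do not know whether it is needed.

\begin{question}
Is $\sigma(\cF)=O(b(\cF))$ for every increasing family $\cF$?
\end{question}

\medskip
\noindent\textbf{The expectation threshold.} Theorem~\ref{th:char} removes the adversary from the problem, but estimating $\sigma(\cF)$ may still be hard. In Theorem~\ref{th:counter}(ii) the gap between $b(\cF)$ and $1/p_E(\cF)$ grows extremely slowly, because each application of Lemma~\ref{lem:step} increases the size of the winning sets exponentially. This leaves room for a weaker form of Nenadov's conjecture, which by Theorem~\ref{th:char} is a question about random sequences alone. Here $\log^*$ denotes the iterated logarithm.

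\begin{question}
Is $\sigma(\cF)=\Omega\big(1/(p_E(\cF)\log^*|X|)\big)$ whenever $p_E(\cF)\le(\ln|X|)^{-2}$?
\end{question}

Even the same bound with $o(\ln|X|)$ in place of $\log^*|X|$ would be of interest.

\end{document}
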